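\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Rm}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}
\newcommand{\sT}{\mathsf T}
\newcommand{\sr}{\mathsf r}
\newcommand{\tps}{\mathrm t}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Long distance propagation of partially coherent light\\ in random media of arbitrary strength}
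\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speckle produced by a broad beam in a random medium is expected to be Gaussian. For the It\^o-Schr\"odinger model, this is known in a weak-coupling regime where the optical depth grows like a power of an iterated logarithm of the beam spread. For smooth media we remove the restriction. Given the source, the field is asymptotically circular Gaussian whenever depth and spread both tend to infinity, at any relative rate, and both conditions are necessary. This covers a fixed medium at large distances. The scintillation index converges in a doubly exponential range of parameters, but not in the whole range.
\end{abstract}

\section{Introduction}

Light that has crossed a thick turbulent medium forms a speckle pattern, and partially coherent sources are a common way to reduce the resulting fluctuations \cite{Gbur}. These are measured by the scintillation index, the variance of the intensity divided by its squared mean. The Gaussian conjecture states that a broad coherent beam eventually becomes a circular complex Gaussian field, so that the index saturates at one \cite{Ish}.

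The standard model is the It\^o-Schr\"odinger equation
\begin{equation}\label{eq:IS}
 du=\frac{i}{2k_0}\Delta_xu\,dz-\frac{k_0^2R(0)}8u\,dz+\frac{ik_0}2u\,dB,\qquad
 \E B(z,x)B(z',x')=(z\wedge z')R(x-x'),
\end{equation}
where $x\in\Rm^d$, $d\ge1$, and $B$ is a real centered Gaussian field. It is analyzed in \cite{DP} and derived from the wave equation in \cite{GS09}. Two parameters govern it. One is the optical depth $\eta^{-2}$. The other is the lateral spread $\eps^{-1}$ of a ray, in units of the correlation length. The strength of the medium is $\eps/\eta^3$.

Garnier and S\o lna computed fourth moments as $\eps\to0$ with $\eta=1$, for coherent and partially coherent beams \cite{GS16,GS22}. Gu and Komorowski obtained Gaussian fluctuations in the Fourier domain at weak coupling \cite{GK}. Bal and Nair proved the conjecture in the diffusive regime $\eta=(\ln\ln\eps^{-1})^{-1}$ \cite{BN1}, and identified the limit for partially coherent Gaussian sources in \cite{BN2}, which is our starting point. The later papers \cite{BN3,BN4} keep the same relation between $\eta$ and $\eps$. These expansions have constants that grow exponentially with the optical depth, so the medium must weaken as the distance grows. A fixed medium corresponds to $\eta=\eps^{1/3}$ and, to our knowledge, has not been treated.

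We prove the diffusive limit theorem of \cite{BN2} with no relation between $\eps$ and $\eta$. The source need not be Gaussian, and its coherence length may be as small as the correlation length of the medium. In exchange we assume that $R$ is a Schwartz function, which is more regularity than \cite{BN2} requires.

The proof has three steps. First, the field is the terminal value of a martingale running from the receiver back to the source, so it suffices to show that the bracket is self-averaging. Second, the variance of the bracket is a return probability for a Markov jump process, which we estimate with a Lyapunov function. The bound loses a logarithm of the strength of the medium. Third, when this loss is too large, the field is a sum of rays with independent phases. The law of that sum does not involve $\eta$, which may then be moved into the range of the second step.

Several ingredients come from earlier work. Martingale methods for \eqref{eq:IS} appear in \cite{DP,GK}. The reduced fourth moment equation \eqref{eq:mu} and its partial Fourier transform are classical in the physical literature \cite{Ish}, and a jump process is used for two-frequency second moments in \cite{BN4}. Building a Lyapunov function from a linearized flow is an idea of Baxendale and Stroock \cite{BS}. We use Gaussian wave packets as in \cite{Hag}. Sums of rays with random phases lead to Gaussian fields on negatively curved manifolds in \cite{IR,IV}, and the divergence of intensity moments at caustics was described by Berry \cite{Berry}.

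Section~\ref{sec:desc} describes the model. Section~\ref{sec:main} states the results and Section~\ref{sec:interp} interprets them. Second and fourth moments are studied in Sections~\ref{sec:two} and~\ref{sec:four}, and strong media in Section~\ref{sec:rays}. The proofs are completed in Section~\ref{sec:end}, and Section~\ref{sec:concl} lists what remains open. The appendices contain three technical estimates.

\section{Description of the partially coherent wavefield}\label{sec:desc}

As in \cite{BN2}, the substitutions $z\to\eta z/\eps$ and $R\to\eps\eta^{-3}R$ give
\begin{equation}\label{eq:ISe}
 du^\eps=\frac{i\eta}{2k_0\eps}\Delta_xu^\eps dz-\frac{k_0^2R(0)}{8\eta^2}u^\eps dz+\frac{ik_0}{2\eta}u^\eps dB,\qquad u^\eps(0,x;t)=u_0^\eps(x;t).
\end{equation}
The slow time $t$ enters only through the source. We fix $z>0$ and $k_0>0$. Limits are taken along arbitrary sequences of pairs $(\eps,\eta)$, and the superscript $\eps$ stands for the pair.

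\begin{hypothesis}[Medium]\label{hyp:R}
$R\in\mathcal S(\Rm^d)$ and $R\not\equiv0$. We write $R(x)=\int e^{ik\cdot x}\varrho(k)dk$, with $\varrho\ge0$ even. The matrix $\Xi=\nabla^2R(0)$ is then negative definite.
\end{hypothesis}

\paragraph{Scaling of the source.}
We assume that $u_0^\eps(x;t)=\int e^{i\xi\cdot x}\hat u_0^\eps(d\xi;t)$, where $\hat u_0^\eps(\cdot;t)$ is a random complex measure, independent of $B$, whose total variation has a finite fourth moment. Given $t_1,\dots,t_n$, put $\hat u_j=\hat u_0^\eps(\cdot;t_j)$ and define a positive measure on $\Rm^{4d}$ by
\[
 \mathfrak m^\eps=\sum_{j,k,l,m}\big|\E[\hat u_j\otimes\hat u_k\otimes\hat u_l^*\otimes\hat u_m^*]\big|.
\]

\begin{hypothesis}[Source]\label{hyp:S}
For each choice of $t_1,\dots,t_n$, the measures $\mathfrak m^\eps$ have bounded mass and form a tight family.
\end{hypothesis}

Plane waves and the profiles $f(\eps^\beta x)$ with $f\in\mathcal S$ satisfy this as $\eps\to0$. So do the sources of \cite{BN2}:
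\begin{equation}\label{eq:schell}
 u_0^\eps(x;t)=U_\theta(\eps^\beta x;t),\qquad \E U_\theta(x;t)U_\theta^*(y;t')=F(t-t')J_\theta(x,y),\qquad J_\theta(x,y)=\Gamma\Big(\frac{x+y}2,\frac{x-y}\theta\Big).
\end{equation}
Here $U_\theta$ is centered circular Gaussian, $\beta\ge1$, $\Gamma\in\mathcal S(\Rm^{2d})$, and $F$ is real and continuous with $F(0)=1$. By Wick's formula, $\mathfrak m^\eps$ is bounded by a sum of products of dilates of $|\hat\Gamma|$, with dilation factors $\eps^\beta$ and $\eps^\beta/\theta$. We may therefore let $\theta$ vary in the range $\eps^\beta\le\theta\le1$.

\paragraph{Spatially rescaled random vector.}
For a center $x_0$, which may depend on $(\eps,\eta)$, and fixed $x_1,\dots,x_n$, let
\[
 \phi^\eps(x;t)=u^\eps(z,x_0+\eta x;t),\qquad \Phi^\eps=\big(\phi^\eps(x_j;t_j)\big)_{j\le n}.
\]
Let $\mathsf E$ denote the average over an auxiliary centered Gaussian vector $(\sr,\mathsf p)\in\Rm^{2d}$ with
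\[
 \mathsf E e^{-i\zeta\cdot\sr-iy\cdot\mathsf p}=\mathcal K(\zeta,y):=\exp\Big(\frac{k_0^2z}8\int_0^1\Big(y+\frac{sz}{k_0}\zeta\Big)^\tps\Xi\Big(y+\frac{sz}{k_0}\zeta\Big)ds\Big).
\]
The source determines the nonnegative Hermitian random matrix
\begin{equation}\label{eq:C}
 \cC^\eps_{jl}=\mathsf E\big[e^{i\mathsf p\cdot(x_j-x_l)}\,u_0^\eps(x_0-\sr/\eps;t_j)\,u_0^{\eps*}(x_0-\sr/\eps;t_l)\big].
\end{equation}

\paragraph{Intensity and scintillation.}
A detector with averaging time $\sT$ records $I^\eps_\sT=\sT^{-1}\int_0^\sT|\phi^\eps(x;t)|^2dt$. Its scintillation index is $\mathsf S_\sT^\eps=\operatorname{Var}I_\sT^\eps/(\E I_\sT^\eps)^2$. We put $F_\sT=\sT^{-2}\int_{[0,\sT]^2}F(t-t')^2dt\,dt'$.

\section{Main results}\label{sec:main}

Hypotheses~\ref{hyp:R} and~\ref{hyp:S} are in force throughout. We write $\mathcal Z$ for a standard circular Gaussian vector independent of the source.

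\begin{theorem}[Diffusive regime]\label{thm:main}
Let $\eps\to0$ and $\eta\to0$ in any manner. For every $c\in\mathbb C^n$,
\[
 \E\Big[\exp\Big(i\operatorname{Re}\sum_jc_j\Phi_j^\eps\Big)\,\Big|\,u_0^\eps\Big]-\exp\Big(-\frac14\sum_{j,l}c_jc_l^*\,\cC^\eps_{jl}\Big)\to0\qquad\text{in }L^1.
\]
In particular, if $\cC^\eps\Rightarrow\cC$ in distribution, then $\Phi^\eps\Rightarrow\cC^{1/2}\mathcal Z$.
\end{theorem}

\begin{theorem}[Moments]\label{thm:mom}
There is $\gamma_0=\gamma_0(R,d)>0$ with the following property. If $(\eps,\eta)\to0$ and
\begin{equation}\label{eq:range}
 \ln\ln\eta^{-1}\le\gamma_0z\,\eps^{-2/3},
\end{equation}
then the moments of order at most four of $\Phi^\eps$ and $(\cC^\eps)^{1/2}\mathcal Z$ differ by $o(1)$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $u_0^\eps\equiv1$. Along a sequence $(\eps,\eta)\in(0,\infty)^2$, the variable $u^\eps(z,0)$ converges in distribution to a standard circular Gaussian if and only if $\eps\to0$ and $\eta\to0$. Moreover, for each fixed $\eps$, $\E|u^\eps(z,0)|^4\to\infty$ as $\eta\to0$.
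\end{theorem}

\begin{corollary}[Fixed medium]\label{cor:fixed}
Let $u$ solve \eqref{eq:IS} with $u(0,\cdot)=1$. As $z\to\infty$, the finite dimensional distributions of $x\mapsto u(z,x/\sqrt z)$ converge to those of the circular Gaussian field with covariance $\exp(\frac{k_0^2}8(x-y)^\tps\Xi(x-y))$. The scintillation index tends to one.
\end{corollary}

\begin{corollary}[Partially coherent sources]\label{cor:schell}
Take the source \eqref{eq:schell} and $x_0=\eps^{-\beta}r$. Let $(\eps,\eta)\to0$ in any manner, with $\eps^\beta\le\theta\le1$. The finite dimensional distributions of $\phi^\eps$ converge to those of a field $\phi$ that is circular Gaussian conditionally on its covariance $\cC(x,t;y,t')$, where
\begin{align*}
 \text{(a)}\quad&\cC=\mathsf E\big[e^{i\mathsf p\cdot(x-y)}U_\theta(r-\sr;t)U_\theta^*(r-\sr;t')\big]&&\text{if $\beta=1$ and $\theta$ is fixed},\\
 \text{(b)}\quad&\cC=U(t)U^*(t')\,\mathcal K(0,y-x)&&\text{if }\theta\eps^{1-\beta}\to\infty,\\
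 \text{(c)}\quad&\cC=F(t-t')\,\mathsf E\big[e^{i\mathsf p\cdot(x-y)}\Gamma(r-1_{\{\beta=1\}}\sr,0)\big]&&\text{if }\theta\eps^{1-\beta}\to0.
\end{align*}
In (b), $U$ is circular Gaussian with covariance $F(t-t')\Gamma(r,0)$.
\end{corollary}

\begin{corollary}[Time averaged intensity]\label{cor:scint}
In Corollary~\ref{cor:schell}, $I_\sT^\eps\Rightarrow\sT^{-1}\int_0^\sT|\phi(x;t)|^2dt$. If \eqref{eq:range} holds and $\bar I=\E|\phi(x;t)|^2>0$, then
\[
 \mathsf S^\eps_\sT\to F_\sT+(1+F_\sT)\,\chi/\bar I^2 .
\]
Here $\chi=\mathsf E|J_\theta(r-\sr,r-\sr')|^2$ in case (a), with $\sr'$ an independent copy of $\sr$. In case (b) $\chi=\bar I^2$, and in case (c) $\chi=0$.
\end{corollary}

\section{Interpretation of the results}\label{sec:interp}

\paragraph{The limit law.}
The vector $(\sr,\mathsf p)$ is the displacement and the final direction of a ray whose direction performs a Brownian motion. The variance in \eqref{eq:C} is the incident intensity averaged over the starting points of such rays. The observed intensity is this variance times an independent exponential variable. Two applications of Wick's formula recover from Corollary~\ref{cor:schell} the moments in \cite[Theorem 3.2]{BN2}. There $\theta\to0$ is taken after $\eps\to0$, whereas case (c) is a joint limit. For $\beta>1$, case (c) is the situation anticipated in \cite[Remark 4.1]{BN2}.

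\paragraph{The strength of the medium.}
The medium is weak for $\eta\gg\eps^{1/3}$ and strong for $\eta\ll\eps^{1/3}$. Condition \eqref{eq:range} allows every power law, and even $\eta=\exp(-\eps^{-A})$ for every $A>0$. Some such condition is needed. By Theorem~\ref{thm:sharp}, there are sequences $(\eps,\eta)\to0$ along which the intensity of a plane wave is asymptotically exponential while its scintillation index diverges. The divergence comes from rare caustics. Thus convergence of moments cannot give Theorem~\ref{thm:main} in the whole range.

\section{Two-point statistics of the wave field}\label{sec:two}

A change of the distance variable turns \eqref{eq:ISe} into the Stratonovich equation
\begin{equation}\label{eq:norm}
 du=\tfrac i2\Delta u\,d\tau+i\sigma u\circ dB,\quad 0\le\tau\le Z,\qquad Z=\frac{\eta z}{k_0\eps},\quad\sigma^2=\frac{k_0^3\eps}{4\eta^3}.
\end{equation}
Define
\begin{equation}\label{eq:par}
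 h=\min(1,\sigma^{-2/3}),\qquad\kappa=\min(1,\sigma^2),\qquad L=\frac{\kappa Z}h=\min\Big(\frac{k_0^2z}{4\eta^2},\frac z{(2\eps)^{2/3}}\Big).
\end{equation}
Then $\max(h,\kappa)=1$ and $\sigma^2Z=L/h^2$, and $L\to\infty$ exactly when $(\eps,\eta)\to0$. If $h<1$, then $h=(4/\eps)^{1/3}\eta/k_0$ and $L=z(2\eps)^{-2/3}$.

Constants, including those in $\asymp$, are independent of $h$, $\kappa$ and $L$. The exponent $N$ may be taken arbitrarily large. We write $\av x=(1+|x|^2)^{1/2}$ and $m(x)=\min(|x|^2,1)$, and $\|\cdot\|_q$ is the norm of $L^q(\Pm)$. The cutoff $\chi_0$ is smooth, has values in $[0,1]$, equals one on the unit ball and vanishes outside the ball of radius two.

The function $\varrho$ is bounded below on some ball. For small $c$ and every $a$, we have $1-\cos k\cdot a\ge c\,m(a)$ on at least two thirds of that ball. Hence
\begin{equation}\label{eq:V}
 R(0)-R(a)\asymp m(a),\qquad V(a,b):=2\int(1-\cos k\cdot a)(1-\cos k\cdot b)\varrho(k)dk\ge c\,m(a)m(b).
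\end{equation}

Let $e_\xi(\tau;x)$ be the value at $(Z,x)$ of the solution of \eqref{eq:norm} started from $e^{i\xi\cdot x}$ at distance $\tau$. It is given by its Wiener chaos expansion. The field emitted at time $t_j$ is $u_j(Z,x)=\int e_\xi(0;x)\hat u_j(d\xi)$. We use the standard closed moment equations \cite{DP,GS16,BN1}. With $\zeta=\xi-\xi'$, the first two give $|\E e_\xi(0;x)|=e^{-\sigma^2R(0)Z/2}$ and
\begin{equation}\label{eq:second}
 \E e_\xi(0;x)e^*_{\xi'}(0;x')=e^{i\xi\cdot x-i\xi'\cdot x'-\frac{iZ}2(|\xi|^2-|\xi'|^2)}\exp\Big(-\sigma^2\int_0^Z[R(0)-R(x-x'-\tau\zeta)]d\tau\Big).
\end{equation}
If a random kernel $K$ is independent of the source, expanding the square shows that
\begin{equation}\label{eq:kernel}
 \Big\|\iint K(\xi,\xi')\hat u_j(d\xi)\hat u_l^*(d\xi')\Big\|_2^2\le\mathfrak m^\eps(\Rm^{4d})\sup_{\xi,\xi'}\|K(\xi,\xi')\|_2^2 .
\end{equation}
The same holds without the conjugate. Conditioning on the source, we also get $\|\int K(\xi)\hat u_j(d\xi)\|_2\le C\sup_\xi\|K(\xi)\|_2$.

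By tightness and \eqref{eq:second}, removing the frequencies $|\xi|>\zeta_0/2$ from the source changes $\Phi^\eps$ and $\cC^\eps$ by an amount that tends to zero in $L^2$ as $\zeta_0\to\infty$, uniformly in $(\eps,\eta)$. We therefore assume from now on that $|\xi|\le\zeta_0/2$ on the support of each $\hat u_j$.

\begin{lemma}\label{lem:cov}
As $(\eps,\eta)\to0$, $\E[\Phi_j^\eps\Phi_l^{\eps*}\mid u_0^\eps]-\cC^\eps_{jl}\to0$ in $L^2$. This remains true if $\Phi^\eps$ is observed at a distance $z'\to z$.
\end{lemma}

\begin{proof}
The kernel of $\cC^\eps_{jl}$ is $e^{i\zeta\cdot x_0}\mathcal K(\zeta/\eps,x_l-x_j)$. Compare it with \eqref{eq:second} at $x=x_0+\eta x_j$, $x'=x_0+\eta x_l$. For $|\zeta|\le A\eps$, the phases differ by $O((1+A)\eta)$, and the moduli differ by $o(1)$ by Taylor expansion of $R$. For $|\zeta|\ge A\eps$ with $A$ large, both moduli are at most $\exp(-c\min(A^2,\eta^{-2}))$ by \eqref{eq:V}. The difference thus tends to zero uniformly, and \eqref{eq:kernel} applies.
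\end{proof}

\section{Fourth moments of the wave field}\label{sec:four}

The brackets of our martingale will be superpositions of
\[
 \cX=\int e_{\xi+k}(\tau;x)\,e^*_{\xi'+k}(\tau;x')\varrho(k)dk,\qquad\tilde\cX=\int e_{\xi+k}(\tau;x)\,e_{\xi'-k}(\tau;x')\varrho(k)dk .
\]

\begin{proposition}\label{prop:var}
There is $\gamma=\gamma(R,d)>0$ with the following property. Let $|\xi-\xi'|\le\zeta_0$, let $x,x'$ be arbitrary, and put $s=\kappa(Z-\tau)/h$. Then $\operatorname{Var}\cX+\E|\tilde\cX|^2\le Ch^{-d-2}$, and for $s\ge2$,
\[
 \operatorname{Var}\cX+\E|\tilde\cX|^2\le C\mathcal E(s),\qquad\mathcal E(s):=s^{-1/13}+\ln(e/h)\,e^{-\gamma s}.
\]
\end{proposition}

\subsection{A jump process}

Consider $\mu=\E[e_{\xi_1}(x_1)e_{\xi_2}(x_2)e^*_{\xi_3}(y_1)e^*_{\xi_4}(y_2)]$ with $\xi_1+\xi_2=\xi_3+\xi_4$, as a function of the distance travelled. It is invariant under a common translation of the four points. On the set $x_1+x_2=y_1+y_2$, use the variables $\mathsf a=\frac12(x_1-x_2+y_1-y_2)$ and $b=\frac12(x_1-x_2-y_1+y_2)$. The moment equation closes on this set and reads
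\begin{equation}\label{eq:mu}
 \partial_\tau\mu=i\nabla_{\mathsf a}\cdot\nabla_b\mu-\sigma^2V(\mathsf a,b)\mu,\qquad \mu|_{\tau=0}=e^{\frac i2(\xi_1-\xi_2-\xi_3+\xi_4)\cdot\mathsf a+\frac i2(\xi_1-\xi_2+\xi_3-\xi_4)\cdot b}.
\end{equation}
Take $x_1=y_1=x$ and $x_2=y_2=x'$. For $|\cX|^2$ the wavevectors are $(\xi+k,\xi'+k',\xi+k',\xi'+k)$, and for $|\tilde\cX|^2$ they are $(\xi+k,\xi'-k,\xi+k',\xi'-k')$. Thus $\E|\cX|^2$ and $\E|\tilde\cX|^2$ are the values at $(\mathsf a,b)=(x-x',0)$ of the solutions with initial data
\begin{equation}\label{eq:data}
 R(\mathsf a)^2e^{i\zeta\cdot b}\qquad\text{and}\qquad\iint e^{i(k-k')\cdot\mathsf a+i(\zeta+k+k')\cdot b}\varrho(k)\varrho(k')dk\,dk'.
\end{equation}

Put $a=\kappa\mathsf a$, measure distance in units of $h/\kappa$, and write $\mu=\int e^{-ip\cdot b/h}W(s,a,p)dp$. Then \eqref{eq:mu} becomes $\partial_sW=\cL W$, where
\[
 \cL=p\cdot\nabla_a+\mathcal J,\qquad\mathcal Jf=h^{-2}\int[f(a,p+hk)-f(a,p)]\,\mathsf n(a/\kappa,dk),\qquad\mathsf n(a,dk)=2(1-\cos k\cdot a)\varrho(k)dk .
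\]
The potential is bounded, so the two equations have the same convergent Duhamel series.

The essential point is that $\mathsf n\ge0$. Hence $\cL$ generates a Markov process $v=(a,p)$, whose semigroup we call $P_s$. Let $\nu_s$ be the distribution at time $s$ of this process started from the infinite measure $\delta_{a_*}(da)\,dp$, where $a_*=\kappa(x-x')$. For the initial datum $W_0$ we get
\begin{equation}\label{eq:rep}
 \mu(s,x-x',0)=\int P_sW_0(a_*,p)\,dp=\int W_0\,d\nu_s .
\end{equation}

\subsection{Escape from the origin}

Let $[v]=(|a|^2+|p|^6)^{1/6}$ and
\[
 w_{\alpha,\omega}(v)=\begin{cases}(|v|+h)^{-\alpha},&|v|\le1,\\ [v]^{-\omega},&|v|>1,\end{cases}\qquad g(v)=\min\Big(1,\frac{m(a/\kappa)+|p|^2}{h^2}\Big)\min(1,[v]^{-2}).
\]
The next two lemmas are proved in Appendices~\ref{app:lyap} and~\ref{app:smooth}.

\begin{lemma}\label{lem:lyap}
For $0<\alpha<2d$ and $0<\omega<4d-2$, there is a smooth function $\Psi_{\alpha,\omega}\asymp w_{\alpha,\omega}$ with $\cL\Psi_{\alpha,\omega}\le-c\,g\,w_{\alpha,\omega}$. There is also a smooth $\Psi_{0,\omega}\asymp w_{0,\omega}$ with $\cL\Psi_{0,\omega}\le0$.
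\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $\kappa=1$ and $h\le\rho\le1$. For every $M$ there is $N$ such that, for $1\le s\le2$,
\[
 P_s\big[1_{|a|\ge\rho}\av{a/\rho}^{-N}h^{-d}\av{p/h}^{-N}\big]\le C\rho^{-d}\av{v/\rho}^{-M}.
\]
\end{lemma}

From now on we omit the index $\omega$ when $\omega=3d/2$. Put $b_\alpha(s)=h^{\alpha-d}\int\Psi_\alpha d\nu_s$.

\begin{lemma}\label{lem:decay}
Uniformly in $a_*$, we have $b_{3d/2}(s)\le C\av s^{-1/12}$ and $b_d(s)\le C\av s^{-1/12}+C\ln(e/h)e^{-\gamma s}$.
\end{lemma}

\begin{proof}
Direct integration gives $b_{3d/2}(0)\le C$ and $b_d(0)\le C\ln(e/h)$. By Dynkin's formula, in integrated form,
\begin{equation}\label{eq:dynkin}
 b_\alpha'(s)\le-c\,h^{\alpha-d}\int g\,w_\alpha\,d\nu_s .
\end{equation}
Let $0<\delta\le1$. We split $b_\alpha$ over three regions.

Since $\int\Psi_{0,5d/4}\,d\nu_s$ is nonincreasing and initially bounded, the region $[v]\ge1/\delta$, $|v|>1$ contributes at most $C\delta^{1/4}$.

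For the region $|v|\le\delta h$, let $f=\chi_0(a/h)\chi_0(p/\delta h)$. Estimating the transport term and the jumps into the support of $f$ gives
\[
 \cL f\le C\delta\,1_{h\le|a|\le2h}1_{|p|\le2h}+C\delta^dh^{-2}m(a/\kappa)1_{|a|\le2h}\av{p/h}^{-N}\le C\delta\,h^{3d/2}g\,w_{3d/2}.
\]
By \eqref{eq:dynkin} with $\alpha=3d/2$, the integral of the right side against $d\nu_s\,ds$ over $s\ge0$ is at most $C\delta h^d$. Also $\int fd\nu_0\le C\delta h^d$. Hence $\nu_s(|v|\le\delta h)\le C\delta h^d$, and this region contributes at most $C\delta$.

On the remaining region $g\ge c\delta^2$. Therefore $b_\alpha'\le-c\delta^2(b_\alpha-C\delta^{1/4})$. Use $\delta=1$ on $[0,s/2]$ to get $b_\alpha(s/2)\le C+b_\alpha(0)e^{-\gamma s}$. Then use $\delta=\av s^{-1/3}$ on $[s/2,s]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Let $G=\av a^{-N}h^{-d}\av{p/h}^{-N}$ and $\lambda(a)=h^{-2}m(a/\kappa)$. The second datum in \eqref{eq:data} corresponds to $W_0=h^{-d}\tilde W(a/\kappa,p/h+\zeta)$ for a fixed $\tilde W\in\mathcal S$. By \eqref{eq:rep},
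\begin{equation}\label{eq:tildeX}
 \E|\tilde\cX|^2\le C\int G\,d\nu_s .
\end{equation}
The first datum corresponds to $W_0=R(a/\kappa)^2\delta(p-p_0)$ with $p_0=-h\zeta$. The part of the solution without jumps is $W^0(s,a)\delta(p-p_0)$, where
\[
 W^0(s,a)=R\Big(\frac{a+sp_0}\kappa\Big)^2\exp\Big(-\frac2{h^2}\int_0^s\Big[R(0)-R\Big(\frac{a+s'p_0}\kappa\Big)\Big]ds'\Big).
\]
By \eqref{eq:second}, $W^0(s,a_*)=|\E\cX|^2$. The variance is therefore the contribution of the remaining part. This part solves the equation with zero initial datum and with source term
\[
 2h^{-2}W^0(s,a)\big(1-\cos(k\cdot a/\kappa)\big)h^{-d}\varrho(k),\qquad k=(p-p_0)/h.
\]
On a quarter of the interval $[0,s]$ we have $|a+s'p_0|\ge\frac14\max(|a|,s|p_0|)$. Since $|p_0|\le\zeta_0$, \eqref{eq:V} gives
\[
 W^0\le C\av a^{-N}\av{sp_0}^Ne^{-cs\,m(sp_0)}e^{-cs\lambda}\le C\av a^{-N}e^{-cs\lambda}.
\]
Duhamel's formula now yields
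\begin{equation}\label{eq:varX}
 \operatorname{Var}\cX\le C\int_0^s\int\lambda e^{-cs'\lambda}G\,d\nu_{s-s'}\,ds' .
\end{equation}
Both $G$ and $\lambda G$ are bounded by $Ch^{-d-2}\Psi_0$. This proves the proposition for $s\le2$. For $s\ge2$ it suffices to prove the second bound.

We claim that
\begin{equation}\label{eq:claim}
 P_2G+\int_0^1P_{2-s'}\big[\lambda e^{-cs'\lambda}G\big]ds'\le C\Psi_d .
\end{equation}
If $h=1$, then $\lambda\le1$ and $G\le C\Psi_d$, and we use $P_s\Psi_d\le\Psi_d$. If $h<1$, the same argument handles the part $|a|\le h$. Cut the rest into the shells $\rho\le|a|<2\rho$ with $\rho=2^jh\le1$, extending the last shell to infinity. On each shell $\av{a/\rho}\asymp\av a$ and $\lambda\asymp\rho^2/h^2$, so $\int_0^1\sup\lambda e^{-cs'\lambda}ds'\le C$. By Lemma~\ref{lem:smooth}, the shells contribute at most $C\sum_\rho\rho^{-d}\av{v/\rho}^{-M}\le Cw_d$. This proves \eqref{eq:claim}.

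By \eqref{eq:claim}, both \eqref{eq:tildeX} and the part $s'\le1$ of \eqref{eq:varX} are bounded by $Cb_d(s-2)$. For $s'\ge1$,
\[
 \lambda e^{-cs'\lambda}G\le\frac C{s'}e^{-c\lambda/2}G\le\frac C{s'}h^{d/2}\Psi_{3d/2}.
\]
This part is thus at most $C\int_1^sb_{3d/2}(s-s')ds'/s'\le Cs^{-1/12}\ln s$. Lemma~\ref{lem:decay} completes the proof.
\end{proof}

\subsection{Gaussian approximation}

Fix $c\in\mathbb C^n$ and arbitrary points $x^1,\dots,x^n$. Let
\[
 Y=\operatorname{Re}\sum_jc_ju_j(Z,x^j),\qquad\mathsf v=\frac12\,\E\Big[\Big|\sum_jc_ju_j(Z,x^j)\Big|^2\,\Big|\,u_0\Big].
\]

\begin{proposition}\label{prop:clt}
Suppose that $L\ge4$ and that the $\hat u_j$ are supported in a common ball of diameter $\zeta_0$, with any center. On an extension of the probability space there is a standard normal variable $\mathcal N$, independent of the source, such that $\E|Y-\sqrt{\mathsf v}\,\mathcal N|^4\le C\mathcal E(L/2)$.
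\end{proposition}

\begin{proof}
Write $B(\tau,x)=\int e^{ik\cdot x}\hat B(\tau,dk)$. Sorting the chaos expansion by the first scattering event gives the backward It\^o integral
\[
 e_\xi(0;x)=\E e_\xi(0;x)+i\sigma\int_0^Z\!\!\int e^{-(\sigma^2R(0)+i|\xi|^2)\tau/2}\,e_{\xi+k}(\tau;x)\,\hat B(d\tau,dk).
\]
Given the source, $u_j(Z,x^j)$ is thus its mean plus the terminal value of a continuous martingale $M_j$ in the variable $Z-\tau$. The mean has $L^4$ norm at most $Ce^{-cL}$. The total bracket of $M_j$ and $M_l^*$ is
\[
 \sigma^2\int_0^Ze^{-\sigma^2R(0)\tau}\iint e^{-i\tau(|\xi|^2-|\xi'|^2)/2}\,\cX\;\hat u_j(d\xi)\hat u_l^*(d\xi')\,d\tau ,
\]
with $x=x^j$ and $x'=x^l$ in $\cX$. The bracket of $M_j$ and $M_l$ has the same form, with $\tilde\cX$, another phase factor and no conjugate.

Apply \eqref{eq:kernel} and Proposition~\ref{prop:var}. For $\tau\le Z/2$ we have $s\ge L/2$. The range $\tau\ge Z/2$ contributes at most $Ch^{-C}e^{-cL/h^2}\le Ce^{-cL}$ in $L^2$. Hence the total bracket $Q$ of $\operatorname{Re}\sum c_jM_j$ satisfies $\E|Q-\mathsf v|^2\le C\mathcal E(L/2)$.

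By the Dambis-Dubins-Schwarz theorem \cite[Chapter V]{RY}, the terminal value of this martingale is $\mathsf b(Q)$. Here $\mathsf b$ is a Brownian motion independent of the source, and both $Q$ and $\mathsf v$ are stopping times. The Burkholder-Davis-Gundy inequality gives $\E|\mathsf b(Q)-\mathsf b(\mathsf v)|^4\le C\E|Q-\mathsf v|^2$.
\end{proof}

\section{Ray expansion in strong media}\label{sec:rays}

In this section $h\to0$. In the variable $s=\tau/h$, the equation is
\begin{equation}\label{eq:semi}
 du=\frac{ih}2\Delta u\,ds+\frac ih\,u\circ dB .
\end{equation}
The ray issued from $y$ solves
\[
 dq=p\,ds,\qquad dp=\nabla B(ds,q),\qquad dS=\tfrac12|p|^2ds+B(ds,q),\qquad(q,p,S)(0)=(y,0,0).
\]
Denote by $q_y,p_y,S_y$ its values at a distance $\ell$, and by
\[
 \sM_y=\begin{pmatrix}\sJ_y&\sJ_y'\\ \sK_y&\sK_y'\end{pmatrix},\qquad\sJ_y=\frac{\partial q_y}{\partial y},\quad\sK_y=\frac{\partial p_y}{\partial y},
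\]
the symplectic matrix of the linearized flow. None of these objects depends on $h$. By L\'evy's characterization, $\int_0^sB(ds',q+\cdot)$ has the law of $B$. So $\sM_y$ has the law of the linear flow $\sM(\ell)$ of Appendix~\ref{app:lyap}.

Let $\cY=\{y:q_y=x_0,\ \det\sJ_y\ne0\}$. For a nonnegative function $f(y)$ of the medium that is covariant under translations,
\begin{equation}\label{eq:area}
 \E\sum_{y\in\cY}f(y)=\E\big[f(0)\,|\det\sJ_0|\big].
\end{equation}
Indeed, the left side does not depend on $x_0$. Integrate it over $x_0$ in a unit cube, and use the area formula and stationarity. In particular $\cY$ is finite almost surely, and $\E\sum_\cY|\det\sJ_y|^{-1}\le1$.

Let $\psi_y$ solve \eqref{eq:semi} with $\psi_y(0,x)=(2\pi h)^{-d/2}e^{-|x-y|^2/2h}$, and put $\Lambda=\exp\sqrt{(1+\ell)\ln(1/h)}$. The following lemma is proved in Appendix~\ref{app:rays}.

\begin{lemma}\label{lem:rays}
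Suppose that $\ell=o(\ln(1/h))$, and that either $\liminf\ell>0$ or $\ell\to0$. With probability tending to one, $\cY$ has at most $\Lambda$ points, at mutual distances at least $\Lambda^{-2}/2$. Let $\varphi$ be a smooth random field independent of $B$, with $\|\varphi(y)\|_2\le C$ and $\|\nabla\varphi(y)\|_2\le Ch^{-1/20}$ for all $y$. Then for bounded $w$,
\[
 \int\varphi(y)\psi_y(\ell,x_0+hw)\,dy-\sum_{y\in\cY}A_ye^{ip_y\cdot w}\varphi(y)\to0\quad\text{in probability}.
\]
The amplitudes $A_y$ depend only on $B$ and $h$, and $|A_y|=|\det\sJ_y|^{-1/2}$.
\end{lemma}

\begin{proposition}\label{prop:rays}
Suppose that $L=o(\ln(1/h))$ and $\liminf L>0$. Put $\ell=L-h^{19/10}$ and $x^j=x_0+hw_j$, with $w_j$ bounded. Let $(\Theta_y)$ be uniform phases, independent of one another and of everything else, and set
\[
 Y_\ell=\operatorname{Re}\sum_{y\in\cY}|\det\sJ_y|^{-1/2}e^{i\Theta_y}\sum_jc_je^{ip_y\cdot w_j}u_0(y;t_j).
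\]
Then $\E[e^{iY}\mid u_0]-\E[e^{iY_\ell}\mid u_0]\to0$ in $L^1$.
\end{proposition}

\begin{proof}
\emph{The first layer is a phase screen.} Let $s_h=h^{19/10}$ and $\vartheta=B(s_h,\cdot)/h$. This Gaussian field has covariance $h^{-1/10}R$.

Suppose that $f$ is a plane wave times a stationary field, independent of the later medium. By \eqref{eq:second} and Bochner's theorem, the solution started from $f$ has $L^2(\Pm)$ norm $\|f(0)\|_2$ at every point. Now $e^{i\xi\cdot y+iB(s,y)/h}$ solves \eqref{eq:semi} without the Laplacian. By Duhamel's formula, replacing the plane wave solution at distance $s_h$ by $e^{i\xi\cdot y+i\vartheta}$ costs at most $Chs_h(1+s_h/h^2)$ in $L^2$ at the receiver. Convolving it with the Gaussian of variance $h$ costs at most $Ch^{1/2-1/20}$. These bounds are uniform for $|\xi|\le\zeta_0$, so they may be integrated against $\hat u_j$.

We can therefore apply Lemma~\ref{lem:rays} to the medium in $[s_h,L]$, with $\varphi=u_0(\cdot;t_j)e^{i\vartheta}$. Up to an error that tends to zero in probability, $Y$ equals
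\[
 Y'=\operatorname{Re}\sum_{y\in\cY}\mathsf a_ye^{i\vartheta(y)},\qquad\mathsf a_y=A_y\sum_jc_je^{ip_y\cdot w_j}u_0(y;t_j),
\]
where $\vartheta$ is independent of $(\cY,\mathsf a)$. The sum $\Sigma=\sum|\mathsf a_y|^2$ has bounded mean by \eqref{eq:area}. Hence $\sum|\mathsf a_y|\le\Lambda$ with probability tending to one.

\emph{The phases are asymptotically independent.} Let $y_1,\dots,y_M$ be at mutual distances at least $\delta\le1$. Let $n_1,\dots,n_M$ be nonzero integers and put $f(k)=\sum n_je^{ik\cdot y_j}$. We claim that
\begin{equation}\label{eq:turan}
 \int|f|^2\varrho\,dk\ge c_M\delta^{2M}.
\end{equation}
Let $\varrho\ge c$ on a ball of radius $r_0$. For $j\ge2$, the operator $f\mapsto f(\cdot+k_j)-e^{ik_j\cdot y_j}f$ annihilates the $j$th exponential. For a suitable $|k_j|\le r_0/2M$, it multiplies the first exponential by a number of modulus at least $c_M\delta$. Apply these $M-1$ operators and take the $L^2$ norm on the concentric ball of radius $r_0/2$. This gives \eqref{eq:turan}.

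Condition on the source and on the medium in $[s_h,L]$. Expand the $M$th moment of $Y'$ in the characters $e^{i\sum n_y\vartheta(y)}$. By \eqref{eq:turan}, it differs from the same moment with independent uniform phases by at most $\Lambda^M\exp(-c_Mh^{-1/10}\Lambda^{-4M})$. This tends to zero because $\Lambda=h^{-o(1)}$. With independent phases, the moment of even order $M$ is at most $(M-1)!!\,\Sigma^{M/2}$. Expand $e^{iY'}$ to order $M$, let $h\to0$ and then $M\to\infty$. Since $\Sigma$ is tight, the conditional characteristic functions differ by $o(1)$ in probability. Finally, uniform phases absorb the arguments of the $A_y$.
\end{proof}

\section{Limiting field and intensity distributions}\label{sec:end}

\subsection{Concluding the proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x^j=x_0+\eta x_j$. We have $L\to\infty$. Passing to subsequences, it suffices to treat two cases.

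If $\ln(1/h)\le L^2$, then $\mathcal E(L/2)\to0$. Proposition~\ref{prop:clt} and Lemma~\ref{lem:cov} give the result.

Suppose that $\ln(1/h)>L^2$. Keep $\eps$, the source and $x_0$, and introduce new parameters $\eta'$ and $z'$ through
\[
 h'=e^{-L^2},\qquad L'-(h')^{19/10}=L-h^{19/10}.
\]
By the formulas following \eqref{eq:par}, $\eta'\to0$ and $z'\to z$. The vectors $w_j=\eta x_j/h=k_0(\eps/4)^{1/3}x_j$ are the same for both sets of parameters. Proposition~\ref{prop:rays} applies to both, with the same $Y_\ell$. The two conditional characteristic functions therefore differ by $o(1)$ in $L^1$. For the new parameters $\mathcal E(L'/2)\to0$, so Proposition~\ref{prop:clt} and Lemma~\ref{lem:cov} apply again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Take $\gamma_0=\gamma/8$. If $h<1$, then $h\ge c\eta$ and $L=z(2\eps)^{-2/3}$. Thus \eqref{eq:range} implies $\mathcal E(L/2)\to0$, and this also holds when $h=1$. Proposition~\ref{prop:clt} for a single plane wave shows that $\sup_{\xi,x}\|e_\xi(0;x)\|_4\le C$. By tightness of $\mathfrak m^\eps$, the frequency truncation of Section~\ref{sec:two} is then uniformly small in $L^4$. Proposition~\ref{prop:clt} and Lemma~\ref{lem:cov} give the moments of order at most four of every real linear form in $\Phi^\eps$. Polarization gives the mixed moments.
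\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sufficiency is Theorem~\ref{thm:main}. Write $u=u^\eps(z,0)$. Since $\E|u|^2=1$, a circular limit forces $\E u=e^{-k_0^2R(0)z/8\eta^2}\to0$, that is, $\eta\to0$. If $\eps\not\to0$, then along a subsequence $h\to0$ and $L\to L_0\in[0,\infty)$.

\emph{The case $L_0=0$.} Apply Lemma~\ref{lem:rays} with $\varphi=1$ and $\ell=L$. The map $y\mapsto q_y$ tends to the identity in $C^1_{\rm loc}$, in probability. So with probability tending to one, $\cY$ contains a point at which $\sJ_y$ is close to the identity. By \eqref{eq:area}, $\E\#\cY\to1$, so this point is unique with probability tending to one. Hence $|u|\to1$ in probability, and the limit is not Gaussian.

\emph{The case $L_0>0$.} We show that every limit $u_\infty$ in distribution has an infinite fourth moment. By Fatou's lemma, this also proves the last assertion of the theorem.

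By Proposition~\ref{prop:rays}, $u_\infty$ is also the limit of $\mathcal R_\ell=\sum_\cY|\det\sJ_y|^{-1/2}e^{i\Theta_y}$, where $\ell\to L_0$. Let $\Sigma_\ell=\sum_\cY|\det\sJ_y|^{-1}$. Given the medium, the Paley-Zygmund inequality shows that $|\mathcal R_\ell|^2\ge\Sigma_\ell/2$ with probability at least $1/8$. Nondegenerate rays persist under small changes of $\ell$, so $\liminf\Sigma_\ell\ge\Sigma_{L_0}$. Therefore
\[
 \Pm(|u_\infty|^2\ge M/2)\ge\tfrac18\,\Pm(\Sigma_{L_0}>M)\qquad\text{for all }M>0 .
\]
By Lemma~\ref{lem:flow}(i), $\det\sJ_0\ne0$ almost surely at distance $L_0$. By \eqref{eq:area}, $\E\Sigma_{L_0}^2\ge\E|\det\sJ_0|^{-1}$. It remains to show that the last expectation is infinite.

In the notation of Appendix~\ref{app:lyap}, the pair $(\sJ,\sK-\sW\sJ)$ solves a linear ordinary differential equation whose coefficients are polynomials in $\sW$. So $\det\sJ=f(\sW)$, with $f$ smooth on continuous paths. Let $\mathsf e(s)=s\operatorname{diag}(1,0,\dots,0)$. The function $f(-\lambda\mathsf e)=\cos(\sqrt\lambda L_0)$ changes sign on $[0,\pi^2/L_0^2]$. The same holds for $\lambda\mapsto f(\sW-\lambda\mathsf e)$ when $\sW$ lies in a small uniform ball $\mathcal O$ around zero, and $\Pm(\sW\in\mathcal O)>0$. The reciprocal of a $C^1$ function with a zero is not integrable, so
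\[
 \int_0^{\pi^2/L_0^2}\E\big[1_{\mathcal O}(\sW)\,|f(\sW-\lambda\mathsf e)|^{-1}\big]d\lambda=\infty .
\]
The Cameron-Martin density of the shift by $\lambda\mathsf e$ depends only on $\sW(L_0)$, and is bounded on bounded sets of paths. The integrand is thus at most $C\,\E|f(\sW)|^{-1}$, which must be infinite.
\end{proof}

\subsection{Time averaged scintillation and proofs of the corollaries}

Corollary~\ref{cor:fixed} is the case $z=1$, $\eta=\eps^{1/3}$ of Theorems~\ref{thm:main} and~\ref{thm:mom}. The distance in \eqref{eq:IS} is then $\eta^{-2}$.

For the source \eqref{eq:schell}, the matrix \eqref{eq:C} involves only $U_\theta(r-\eps^{\beta-1}\sr;t)$. In case (a) it does not depend on $\eps$. In case (b), $U_\theta(r-\eps^{\beta-1}\sr;t)-U_\theta(r;t)\to0$ in $L^2$. In case (c), Wick's formula gives
\[
 \operatorname{Var}\cC^\eps_{jl}\le\mathsf E|J_\theta(r-\eps^{\beta-1}\sr,r-\eps^{\beta-1}\sr')|^2,
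\]
which tends to zero by dominated convergence. This proves Corollary~\ref{cor:schell}.

By \eqref{eq:second}, $\E|\phi^\eps(x;t)-\phi^\eps(x;t')|^2\le C(1-F(t-t'))$. So $I_\sT^\eps$ is approximated in $L^1$ by its Riemann sums, uniformly in $(\eps,\eta)$, and it converges in distribution. Under \eqref{eq:range}, Theorem~\ref{thm:mom} and Wick's formula give
\[
 \E|\phi^\eps(x;t)|^2|\phi^\eps(x;t')|^2\to(\bar I^2+\chi)\big(1+F(t-t')^2\big).
\]
The left side is bounded uniformly in $(t,t')$, by stationarity in $t$. Integration over $[0,\sT]^2$ proves Corollary~\ref{cor:scint}.

\section{Conclusions and possible extensions}\label{sec:concl}

For smooth media and broad beams, a large optical depth and a large lateral spread suffice for Gaussian speckle, and neither can be dropped. Several questions are not settled here. Beyond the regime of \cite{BN2}, we do not prove convergence of moments of order greater than four, and we do not treat covariances that are only twice differentiable. We have not determined the exact threshold in \eqref{eq:range}. Narrow beams would need a different normalization and a new estimate of the bracket.

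\appendix

\section{The Lyapunov function}\label{app:lyap}

Let $\sW$ be the Brownian motion $\nabla^2B(\cdot,0)$ in the symmetric matrices. It is nondegenerate, because $\int(k^\tps Sk)^2\varrho\,dk>0$ for every symmetric $S\ne0$. Let $\sM(s)\in\mathrm{Sp}(2d,\Rm)$ be the fundamental matrix of
\[
 da=p\,ds,\qquad dp=d\sW\,a .
\]
We have $|\sM^{-1}|=|\sM|$ and $\E|\sM(s)|^q\le C_qe^{C_qs}$. The generator of this system is $\cL_0=p\cdot\nabla_a+\frac12D_0(a):\nabla_p^2$, where $D_0(a)=\int kk^\tps(k\cdot a)^2\varrho\,dk$.

\begin{lemma}\label{lem:flow}
(i) Fix $s>0$. The image under $\sM(s)$ of a direction in $\mathbb S^{2d-1}$, or of a Lagrangian plane, has a density that is bounded uniformly in the starting point.

(ii) For $0<\alpha<2d$ there is $s_0$ such that $\E|\sM(s_0)v|^{-\alpha}\le\frac12|v|^{-\alpha}$ for all $v\ne0$.
\end{lemma}

\begin{proof}
The noise directions are all the symmetric lower left blocks. One bracket with the drift gives $\operatorname{diag}(S,-S)$, a second gives the symmetric upper right blocks, and mutual brackets give the rest of $\mathfrak{sp}(2d)$. H\"ormander's theorem \cite{Hor,IK} states that under this bracket condition the transition probabilities have densities that are smooth in both variables. It applies on the group and on its homogeneous spaces. The sphere and the Lagrangian Grassmannian are compact homogeneous spaces, which proves (i).

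Furstenberg's theorem \cite{Fur} concerns i.i.d.\ matrices of determinant one with a logarithmic moment. If their support generates a noncompact closed group that leaves no finite union of proper nonzero subspaces invariant, then their products expand each fixed nonzero vector exponentially, almost surely. Since $\sM(1)$ has a density on the connected group $\mathrm{Sp}(2d,\Rm)$, the theorem applies. So $|\sM(j)e|\to\infty$ almost surely for each unit vector $e$.

Since $\det\sM=1$, we have $\int_{\mathbb S^{2d-1}}|\sM e|^{-2d}de=|\mathbb S^{2d-1}|$. Choose $q>1$ with $q\alpha<2d$. By uniform integrability, $f_j(e)=\E|\sM(j)e|^{-\alpha}$ tends to zero in $L^q(\mathbb S^{2d-1})$. By (i) and H\"older's inequality,
\[
 f_{j+1}(e)=\E\Big[|\sM(1)e|^{-\alpha}f_j\Big(\frac{\sM(1)e}{|\sM(1)e|}\Big)\Big]\le C\|f_j\|_{L^q}.
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
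Let $D(a)=\int kk^\tps\mathsf n(a,dk)=2\nabla^2R(a)-2\Xi$. Then $D(a)\asymp m(a)I$ and $D(a)=D_0(a)+O(|a|^4)$. The measure $\mathsf n(a,dk)$ is even and bounded by $Cm(a)\av k^2\varrho(k)dk$. Splitting the jumps at $|hk|=r\ge h$, we obtain
\begin{equation}\label{eq:taylor}
 \Big|\mathcal Jf-\tfrac12D(\tfrac a\kappa):\nabla_p^2f\Big|(v)\le Cm(\tfrac a\kappa)\Big(h\sup_{|p'-p|\le r}|\nabla_p^3f(a,p')|+(h/r)^N\big(h^{-2}\sup|f|+|\nabla_p^2f(v)|\big)\Big).
\end{equation}

\emph{Outer barrier.} Let $\cL_\infty=p\cdot\nabla_a-\Xi:\nabla_p^2$. The corresponding Gaussian process started at $v$ has density
\[
 k_s(v)=cs^{-2d}e^{-Q(a/s^{3/2},\,p/s^{1/2})}
\]
at the origin, where $Q$ is a positive definite form, and $\partial_sk_s=\cL_\infty k_s$. Put $\psi_1=\int_0^\infty s^{2d-1-\omega/2}k_s\,ds$. It is positive, smooth away from zero, and homogeneous of degree $-\omega$ under $(a,p)\mapsto(r^3a,rp)$. Since $2d-1-\omega/2>0$, integration by parts gives $\cL_\infty\psi_1\le-c[v]^{-\omega-2}$.

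We correct $\psi_1$ near $a=0$ by the Morawetz-type term $\psi_2=\av a^{-1}(a\cdot p)[v]^{-\omega-4}$, which satisfies
\[
 p\cdot\nabla_a\psi_2\ge|p|^2\av a^{-3}[v]^{-\omega-4}-C[v]^{-\omega-5},\qquad|\nabla_p^j\psi_2|\le C[v]^{-\omega-3-j}.
\]
Let $\psi=\psi_1-M\psi_2$, modified on a bounded set so that it is smooth and $\psi\asymp w_{0,\omega}$. Use \eqref{eq:taylor} with $r=[v]/4$, and the bound $|D(a/\kappa)+2\Xi|\le C\av a^{-3}$. For large $[v]$ we get
\[
 \cL\psi\le\Big(-c+\av a^{-3}\big(C-M|p|^2[v]^{-2}\big)+C_M[v]^{-1}\Big)[v]^{-\omega-2}.
\]
If $|p|\ge[v]/2$, the middle term is negative for $M$ large. Otherwise $|a|\ge c[v]^3$, and the middle term is at most $C[v]^{-9}$. Hence $\cL\psi\le-c[v]^{-\omega-2}$ for $|v|\ge K$, with $K$ large.

\emph{Inner barrier.} Let $\kappa=1$ and let $h$ be small. The function $\psi(v)=\int_0^{s_0}\E|\sM(s)v|^{-\alpha}ds$ is positive, smooth away from zero, and homogeneous of degree $-\alpha$. By Lemma~\ref{lem:flow}, $\cL_0\psi\le-\frac12|v|^{-\alpha}$. Modify it on $|v|\le h$ so that it is smooth and $\psi\asymp(|v|+h)^{-\alpha}$. By \eqref{eq:taylor} with $r=|v|/2$,
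\[
 \cL\psi\le\big(-\tfrac12+C|v|^2+Ch/|v|\big)|v|^{-\alpha}\le-\tfrac14|v|^{-\alpha}\qquad\text{for }Kh\le|v|\le1/K .
\]

\emph{Extension to the origin.} We treat both barriers in the same way. Put $l=1$ for the outer one. For the inner one, put $l=h$ and consider only $|v|\le1/K$. Let $\lambda_0=\inf_{|v|\le Kl}\psi$. Let $F_1$ be smooth, concave and nondecreasing, with $F_1(x)=x$ for $x\le\frac12$ and $F_1$ constant for $x\ge1$. Set $\tilde\psi=\lambda_0F_1(\psi/\lambda_0)\asymp\psi$. By concavity, $\cL\tilde\psi\le F_1'(\psi/\lambda_0)\cL\psi\le0$. The strict bound on $\cL\psi$ persists for $\tilde\psi$ on $|v|\ge K'l$, for some constant $K'$.

Let $f(v)=(|p|^2+a\cdot p)\chi_0(v)$ and $f_r=f(\cdot/r)$, where $r=K''l$ and $K''\ge2K'$ is large. By \eqref{eq:taylor},
\[
 \cL f_r\ge cr^{-2}\big(m(a/\kappa)+|p|^2\big)\quad\text{for }|v|\le r/2,\qquad|\cL f_r|\le C\av{v/r}^{-N}\quad\text{for all }v .
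\]
Take $\tilde\psi-\delta\lambda_0f_r$, with $\delta$ a small constant. On $|v|\ge r/2$, the perturbation is absorbed by the strict bound. We obtain $\Psi^{\rm out}\asymp w_{0,\omega}$ with
\[
 \cL\Psi^{\rm out}\le-c\min\big(1,m(a/\kappa)+|p|^2\big)\min\big(1,[v]^{-\omega-2}\big).
\]
For $h$ below a constant $h_0$, we also obtain $\Psi^{\rm in}\asymp(|v|+h)^{-\alpha}$ with $\cL\Psi^{\rm in}\le-c\,g\,w_{\alpha,\omega}$ on $|v|\le1/K$.

\emph{Gluing.} Take $\Psi_{0,\omega}=\Psi^{\rm out}$. For $h\ge h_0$ take also $\Psi_{\alpha,\omega}=\Psi^{\rm out}$. For $h<h_0$ take $\Psi_{\alpha,\omega}=\chi_0\Psi^{\rm in}+M'\Psi^{\rm out}$. On $|v|\le1/K$ we have $\cL(\chi_0\Psi^{\rm in})\le\cL\Psi^{\rm in}$. Elsewhere \eqref{eq:taylor} gives $|\cL(\chi_0\Psi^{\rm in})|\le C\av v^{-N}$, which is absorbed when $M'$ is large.
\end{proof}

\section{Local smoothing}\label{app:smooth}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
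We use Levi's method of frozen coefficients. Rescale $v$ by $\rho$ and put $h_1=h/\rho\le1$. The jumps are now $h_1k$, with rate $h^{-2}\mathsf n(\rho a,dk)\le h_1^{-2}|a|^2|k|^2\varrho(k)dk$. Estimating second differences gives $\cL\av v^{-M}\le C\av v^{-M}$. Hence $P_s\av v^{-M}\le C\av v^{-M}$ for $s\le3$.

Let $H_{\delta,N,r}=1_{|a|\ge\delta}\av a^{-N}r^{-d}\av{p/r}^{-N}$. We prove the following for $j=d,d-1,\dots,0$. There is $N_j\ge M$ such that, for all $\delta,s_0>0$,
\begin{equation}\label{eq:ind}
 r^jP_sH_{\delta,N_j,r}\le C_{\delta,s_0}\av v^{-M}\qquad\text{whenever }r\ge h_1,\ s\ge s_0,\ r^2+s\le3 .
\end{equation}
The lemma is the case $j=0$, $\delta=s_0=1$, $r=h_1$. The case $j=d$ holds with $N_d=M$. Assume \eqref{eq:ind} for $j+1$.

Let $Q_s^a$ be the convolution semigroup in $p$ generated by the jumps with $a$ frozen. Its multiplier is $e^{-sE(a,b)}$, where $E=h^{-2}V(\rho a,h_1b)$. Let $|a|\ge\delta/2$, $|b|\le1/h_1$ and $i\le1$. By \eqref{eq:V} and direct differentiation,
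\[
 E\ge c_\delta|b|^2,\qquad|\nabla_a^i\nabla_b^lE|\le C\av a^2\begin{cases}|b|^{2-l},&l\le2,\\h_1^{l-2},&l\ge2.\end{cases}
\]
Let $\varphi^0\ge0$ be a nonzero Schwartz function with Fourier transform supported in the unit ball. The subscript $r$ denotes the dilation $r^{-d}\varphi^0(\cdot/r)$. Put $r'=(r^2+s')^{1/2}$. In the variable $b'=r'b$, the derivatives of order $l$ of $\nabla_a^i[e^{-s'E}\hat\varphi^0(rb)]$ are bounded by $C\av a^{2l+2}e^{-c|b'|^2}$. Hence for every integer $N'$,
\[
 |\nabla_a^iQ^a_{s'}\varphi^0_r|\le C\av a^{2N'+2}r'^{-d}\av{p/r'}^{-N'} .
\]
Take $N'=N_{j+1}+1$ and $N_j=3N'+d+2$. The same bound holds with $\varphi=\av\cdot^{-N_j}*\varphi^0$ in place of $\varphi^0$, and $\varphi\ge c\av\cdot^{-N_j}$. Define
\[
 f_{s'}(a,p)=\big(1-\chi_0(2a/\delta)\big)\av a^{-N_j}\,Q^a_{s'}\varphi_r(p).
\]
Then $f_0\ge cH_{\delta,N_j,r}$ and $f_{s_0/2}\le C\av v^{-M}$. Moreover $|p\cdot\nabla_af_{s'}|\le Cr'H_{\delta/2,N_{j+1},r'}$. Since $\partial_{s'}f_{s'}=\cL f_{s'}-p\cdot\nabla_af_{s'}$,
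\[
 P_sf_0=P_{s-s_0/2}f_{s_0/2}+\int_0^{s_0/2}P_{s-s'}[p\cdot\nabla_af_{s'}]\,ds' .
\]
Multiply by $r^j$ and note that $r^jr'\le r'^{j+1}$ and $r'^2+(s-s')\le3$. The induction hypothesis, with $\delta/2$ and $s_0/2$, gives \eqref{eq:ind} for $j$.
\end{proof}

\section{Wave packets}\label{app:rays}

\begin{proof}[Proof of Lemma~\ref{lem:rays}]
The assumptions give $\Lambda\to\infty$, $\Lambda=h^{-o(1)}$ and $e^{C\ell}=\Lambda^{o(1)}$.

\emph{Step 1: Gaussian approximation.} Write
\[
 \psi_y(s,x)=(2\pi h)^{-d/2}e^{i(S+p\cdot(x-q))/h}f_y\big(s,(x-q)/\sqrt h\big).
\]
Then $df=\frac i2\Delta f\,ds+if\circ dB^h$ and $f(0,w)=e^{-|w|^2/2}$, where
\[
 B^h(ds,w)=h^{-1}\big[B(ds,q+\sqrt hw)-B(ds,q)-\sqrt h\,w\cdot\nabla B(ds,q)\big].
\]
Let $f^0$ solve the same equation with $B^0(ds,w)=\frac12w^\tps\nabla^2B(ds,q)w$. As in \cite{Hag},
\[
 f^0=\det(\sJ+i\sJ')^{-1/2}e^{\frac i2w^\tps\mathsf Gw},\qquad\mathsf G=(\sK+i\sK')(\sJ+i\sJ')^{-1},
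\]
with the continuous branch of the root. Since $\sM$ is symplectic, $\mathsf G$ is symmetric, $|(\sJ+i\sJ')^{-1}|\le|\sM|$, and $\operatorname{Im}\mathsf G\ge|\sM|^{-2}$.

In law, $B^h$ is a superposition, with weight $\varrho(k)dk$, of the real and imaginary parts of $\beta^h=h^{-1}(e^{i\sqrt hk\cdot w}-1-i\sqrt hk\cdot w)$. Likewise $B^0$ corresponds to $\beta^0=-\frac12(k\cdot w)^2$. We have
\[
 |\nabla^l\beta^h|\le C\av k^{l+2}\av w^{(2-l)_+},\qquad|\nabla^l(\beta^h-\beta^0)|\le C\sqrt h\av k^{l+3}\av w^3 .
\]
Let $H=1+|w|^2-\Delta$ and $|f|_\nu^2=(f,H^\nu f)_{L^2}$ for an integer $\nu$. By It\^o's formula, the derivative of $\E|f|_\nu^2$ involves only the commutators $[H^\nu,\Delta]$ and $[\beta,[\beta,H^\nu]]$, where $\beta$ is the real or imaginary part of $\beta^h$. These have total order at most $2\nu$ in $(w,\nabla)$, with smooth bounded coefficients. So $\E|f|_\nu^2+\E|f^0|_\nu^2\le Ce^{Cs}$.

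For the difference $f-f^0$, the additional terms contain $\beta^h-\beta^0$. Moving all multiplications onto $f^0$, we get
\[
 \frac d{ds}\E|f-f^0|_\nu^2\le C\,\E|f-f^0|_\nu^2+Ch\,\E|f^0|_{\nu+5}^2 .
\]
For $\nu>d/2$ this gives $\E\|(f-f^0)(\ell)\|_{L^1}\le C\sqrt h\,e^{C\ell}$.

For any profile $\mathsf f_y$ such that the law of $(q_y-y,\mathsf f_y)$ does not depend on $y$,
\begin{equation}\label{eq:stat}
 \E\int h^{-d/2}\big|\mathsf f_y\big((x-q_y)/\sqrt h\big)\big|\,dy=\E\|\mathsf f_0\|_{L^1}.
\end{equation}
Since $\varphi$ is independent of $B$, we may replace $f$ by $f^0$ in the integral of the lemma, with an error tending to zero in $L^1(\Pm)$.

\emph{Step 2: regular points.} Call $y$ regular if $|\sJ_y^{-1}|\le\Lambda$ and $|p_\cdot|+|\sM_\cdot|+|\nabla\sM_\cdot|\le\Lambda$ on the unit ball around $y$. Let $\pi_0$ be the probability that a given point is not regular. We claim that $e^{C\ell}\pi_0^{1/2}\to0$ for every $C$.

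The $y$-derivatives of the flow solve a triangular system of linear stochastic equations \cite{Kun}, so their moments are $O(e^{C\ell})$. By Sobolev embedding, the second condition fails with probability at most $Ce^{C\ell}/\Lambda$. If $\ell\to0$, then $\sJ_y\to I$ in probability and the claim follows.

Suppose that $\ell$ is bounded below. Let $\tilde\sJ$ be the upper block of an orthonormal basis of the Lagrangian plane $\sM_y(\Rm^d\times\{0\})$. Then $|\sJ^{-1}|\le|\sM|/|\det\tilde\sJ|$. By Lemma~\ref{lem:flow}(i) and independence of increments, the plane has a density bounded uniformly in $\ell$. The function $(\det\tilde\sJ)^2$ is analytic and not identically zero on the compact connected Grassmannian. So $\Pm(|\det\tilde\sJ|\le\delta)\le C\delta^c$, and $\pi_0\le Ce^{C\ell}\Lambda^{-c}$. This proves the claim.

By \eqref{eq:area}, with probability tending to one, $\cY$ has at most $\Lambda$ points and all of them are regular. We work on this event. For $y_j\in\cY$ and $|y-y_j|\le1$,
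\[
 |q_y-x_0-\sJ_{y_j}(y-y_j)|\le\Lambda|y-y_j|^2.
\]
This gives the separation $\Lambda^{-2}/2$.

\emph{Step 3: localization.} Suppose that $y$ is regular and $|q_y-x_0|\le\Lambda\sqrt h$. The inverse function theorem gives a point of $\cY$ within $2\Lambda^2\sqrt h$ of $y$. So outside the disjoint balls of radius $\Lambda^3\sqrt h$ around the points of $\cY$, either $y$ is not regular or $|q_y-x_0|>\Lambda\sqrt h$. By \eqref{eq:stat}, such points contribute at most $Ce^{C\ell}(\pi_0^{1/2}+\Lambda^{-1})\to0$ in $L^1(\Pm)$.

\emph{Step 4: Laplace's method.} On the ball around $y_j$, put $y=y_j+\sqrt h\,y'$. Since $\nabla_yS_y=\sJ_y^\tps p_y$, the phase $S_y+p_y\cdot(x_0-q_y)$ has gradient $\sK_y^\tps(x_0-q_y)$. It therefore equals $S_{y_j}-\frac h2y'^\tps\sJ^\tps\sK y'+O(h^{3/2}\Lambda^C)$, with the matrices evaluated at $y_j$. Up to a relative error $O(\sqrt h\Lambda^C)$, the Gaussian packet at $x_0+hw$, multiplied by $dy$, is
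\[
 (2\pi)^{-d/2}\det(\sJ+i\sJ')^{-1/2}\,e^{iS_{y_j}/h+ip_{y_j}\cdot w}\,e^{\frac i2y'^\tps\mathsf Hy'}dy',\qquad\mathsf H=\sJ^\tps(\mathsf G\sJ-\sK).
\]
Replacing $\varphi(y)$ by $\varphi(y_j)$ costs $O(h^{1/2-1/20}\Lambda^C)$ in conditional mean given $B$. Since $\operatorname{Im}\mathsf H\ge\Lambda^{-4}$, extending the integral from $|y'|\le\Lambda^3$ to $\Rm^d$ costs $O(\Lambda^Ce^{-c\Lambda^2})$. These errors remain $o(1)$ after summation over $\cY$.

The Gaussian integral defines $A_{y_j}$. The symplectic identities $\sJ^\tps\sK=\sK^\tps\sJ$ and $\sK'^\tps\sJ-\sJ'^\tps\sK=I$ give $\mathsf H=i\sJ^\tps((\sJ+i\sJ')^\tps)^{-1}$. Hence
\[
 |A_{y_j}|=|\det(\sJ+i\sJ')|^{-1/2}|\det\mathsf H|^{-1/2}=|\det\sJ|^{-1/2}.\qedhere
\]
\end{proof}

\end{document}
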